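# Consecutive powers of quadratic monomial ideals: regularity grows by one or two

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every graph and every field, the regularities of consecutive nonzero squarefree powers of the edge ideal differ by 1 or 2. Together with linearity of the last power, this is the only restriction on the sequence of regularities. We prove a refinement in each homological degree, for ordinary and bounded powers of all quadratic monomial ideals. We deduce that linear resolutions pass to higher powers, and we prove the index conjecture of Bigdeli, Herzog and Zaare-Nahandi.

## 1. Introduction

Let $G$ be a finite simple graph with matching number $\nu$. The squarefree power $I(G)^{[k]}$ is generated by the products of $k$ disjoint edges. We work over an arbitrary field $K$.

**Previous results.** Erey, Herzog, Hibi and Saeedi Madani [EHHS] asked whether $\operatorname{reg}I(G)^{[k]}\le\nu+k$. Seyed Fakhari proved this; see [HS], where the bound is extended to bounded powers.

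Much less is known about how consecutive powers compare. Linearity of the first syzygies passes from $I(G)^{[k]}$ to $I(G)^{[k+1]}$ [EHHS]. The same statement for the whole resolution was known for special classes, such as forests [EH] and complements of triangle-free graphs [NQT]. Linearity of $I(G)^{[2]}$ can depend on the field, and it has no finite list of forbidden induced subgraphs [NQT].

For ordinary powers, Dupont García [D] and Hà [H] recently proved the Nevo–Peeva conjecture: large powers of edge ideals of gap-free graphs have linear resolutions. A general formula for $\operatorname{reg}I(G)^k$ is the subject of [RF], whose full text I have not seen. I claim no novelty for statements about $\operatorname{reg}I(G)^k$ itself.

**New results.** For an ideal $J$ generated in degree $d$, put
$$\operatorname{reg}_pJ=\max\{j-i:\beta_{i,j}(J)\ne0,\ i\le p\},\qquad \operatorname{index}J=\inf\{p:\operatorname{reg}_pJ>d\}.$$
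Let $I\subset K[x_1,\dots,x_n]$ be generated by quadratic monomials, squares allowed. For $\mathbf c\in(\mathbb N\cup\{\infty\})^n$, let $J_k=(I^k)_{\mathbf c}$ be generated by the monomials of $I^k$ with exponent vector at most $\mathbf c$. Constant $\mathbf c=1$ gives squarefree powers, and $\mathbf c=\infty$ gives ordinary powers.

**Theorem A.** *If $k\ge1$ and $J_{k+1}\neq0$, then for all $p\ge0$,*
$$\operatorname{reg}_{p+1}J_k+1\le\operatorname{reg}_pJ_{k+1}\le\operatorname{reg}_pJ_k+2.$$
*In particular, $\operatorname{reg}J_{k+1}-\operatorname{reg}J_k\in\{1,2\}$ and $\operatorname{index}J_{k+1}\ge\operatorname{index}J_k$. If $J_k$ has a linear resolution, so does $J_{k+1}$.*

The left inequality implies the bound $\nu+k$. The right inequality for $p=1$ contains the theorem of [EHHS] on first syzygies.

**Theorem B.** *An integer sequence $(a_1,\dots,a_\nu)$ equals $(\operatorname{reg}I(G)^{[k]})_{k=1}^{\nu}$ for some graph $G$ with matching number $\nu$ if and only if $a_\nu=2\nu$ and $a_{k+1}-a_k\in\{1,2\}$ for all $k<\nu$.*

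**Theorem C.** *If $\operatorname{index}J_1>1$ and $J_k\ne0$, then*
$$\operatorname{index}J_k=\inf\{p:\operatorname{reg}_pJ_1\ge k+2\}-k+1.$$
*This number increases strictly with $k$ as long as it is finite.*

For ordinary powers, strict increase was conjectured in [BHZ]. It strengthens the Nevo–Peeva conjecture.

One ingredient is that the Betti numbers of all squarefree powers, in a fixed multidegree, are the Betti numbers of a single module.

**Theorem D.** *Let $G$ have vertex set $V\ne\emptyset$, and let $\bar R=K[\theta_v:v\in V]/(\sum_v\theta_v)$. There is a finitely generated graded $\bar R$-module $\mathcal N$ such that*
$$\dim_K\operatorname{Tor}^{\bar R}_i(\mathcal N,K)_{-k}=\beta_{|V|-2k-i,\,V}\big(I(G)^{[k]}\big)\qquad(i\ge0,\ k\ge1).$$

## 2. Conventions

Fix a graph $G$ on $V$, and let $\nu(W)$ be the matching number of $G[W]$. Let $N(F)$ be the set of vertices with a neighbour in $F$; it may meet $F$. Put $N[F]=F\cup N(F)$ and $[F,U]=\{W:F\subseteq W\subseteq U\}$.

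A family of sets is *convex* if it contains $[W,W']$ whenever it contains $W\subseteq W'$. We identify such a family with its chain complex. The basis consists of the exterior monomials $e_W$, placed **in degree $|W|$**. The differential is the simplicial boundary $\partial$, with terms outside the family omitted. Pairs of sets are regarded as subsets of $V\sqcup V$.

Let $h(\mathcal C)$ be the largest degree in which $\mathcal C$ has homology, or $-\infty$ if it is acyclic. For an order-preserving map from $\mathcal C$ to a poset, $h(\mathcal C)$ is at most the maximum of $h$ on the fibres. We call this *filtering* by the map.

Put
$$\Delta_k(U)=\{W\subseteq U:\nu(W)\le k\},\qquad r_k(U)=\max_{U'\subseteq U}h(\Delta_k(U')).$$
Hochster's formula reads
$$\beta_{i,U}(I(G)^{[k+1]})=\dim H_{|U|-i-1}(\Delta_k(U)).$$
Thus $r_k(U)=\operatorname{reg}I(G[U])^{[k+1]}-1\ge2k+1$ for $0\le k<\nu(U)$, and $r_k(U)=0$ for $k\ge\nu(U)$. If $U\neq\emptyset$ and $\Delta_k(U)$ is not acyclic, then $\nu(U)>k$ and $h(\Delta_k(U))\ge2k+1$.

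The link–deletion sequence gives
$$r_0(U)\le\max\{r_0(U-v),\ r_0(U\setminus N[v])+1\}.\tag{1}$$
Apply this to a non-isolated vertex of a minimal subset attaining $r_0(V)$. If $G$ has an edge, we get
$$r_0(V)\le r_0(U)+1\quad\text{for some $U$ with }|U|\le|V|-2.\tag{2}$$

**Lemma 1.** *If $U_1,U_2$ are nonempty and disjoint, with no edges between them, then*
$$h(\Delta_k(U_1\cup U_2))=\max\{h(\Delta_a(U_1))+h(\Delta_b(U_2))+t:\ a+b+t=k,\ t\in\{0,1\}\}.$$

*Proof.* The sum $\mathcal R(U)=\bigoplus_k\Delta_k(U)$ is a complex of graded free $K[s]$-modules, where $s$ acts by inclusion. We have $\mathcal R(U_1\cup U_2)=\mathcal R(U_1)\otimes_{K[s]}\mathcal R(U_2)$. For $v\in U$, multiplication by $e_v$ is a null-homotopy of $s$. So the homology of each $\mathcal R(U_i)$ is a sum of shifted copies of $K$. Apply the Künneth formula, using $\operatorname{Tor}_1^{K[s]}(K,K)=K(-1)$. ∎

## 3. Proof of Theorem D

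Put $d(W)=|W|-2\nu(W)$. Adding or removing a vertex changes $d$ by $\pm1$. Let $m(F,U)$ be the minimum of $d$ on $[F,U]$.

**Lemma 2.** *For $v\in U\setminus F$, either $m(F,U-v)=m(F+v,U)$, or $d(W+v)-d(W)$ is constant on $[F,U-v]$.*

*Proof.* Let $B$ be the generic skew-symmetric adjacency matrix of $G$ in characteristic zero. Write $B[X,Y]$ for its submatrix with rows $X$ and columns $Y$. By the Tutte–Lovász rank formula [LP], $d(W)=\dim\ker B[W,W]$. Let $a$ lie in this kernel, extended by zero. Since skew-symmetric matrices have even rank:

* (α) if $a_u\neq0$, then $d(W-u)=d(W)-1$;
* (β) if $(Ba)_u\ne0$, then $d(W+u)=d(W)-1$.

We have $\ker B[U,F]\subseteq\ker B[W,W]$ for all $W\in[F,U]$. By (α) and (β), equality holds when $W$ minimizes $d$. Hence $m(F,U)=\dim\ker B[U,F]$.

If $m(F+v,U)>m(F,U)$, some $a\in\ker B[U,F+v]$ has $a_v\ne0$, and (α) applies throughout $[F+v,U]$. If $m(F,U-v)>m(F,U)$, some $a\in\ker B[U-v,F]$ has $(Ba)_v\neq0$, and (β) applies throughout $[F,U-v]$. ∎

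Let $R=K[\theta_v:v\in V]$ and $\sigma=\sum\theta_v$. On the exterior algebra over $R$, the operator $D=\partial+\sum\theta_ve_v\wedge$ satisfies $D^2=\sigma$. Let $\mathbb F_i$ be spanned by the $e_W$ with $d(W)=i$. Write $D=D_-+D_+$, where $D_\pm$ changes $d$ by $\pm1$. Then $D_-^2=D_+^2=0$.

**Lemma 3.** *$H_i(\mathbb F,D_-)=0$ for $i>0$.*

*Proof.* Let $\mathbb F(F,U)$ be the free complex over $K[\theta_v:v\in U\setminus F]$ with basis $\{e_W:W\in[F,U]\}$, keeping the terms of $D_-$ that stay in the interval. It is graded by $\deg e_W=-\nu(W)$ and $\deg\theta_v=1$. We show by induction on $|U\setminus F|$ that it has homology only in degree $m(F,U)$. The case $F=U$ is clear. Otherwise choose $v\in U\setminus F$ and apply Lemma 2.

Suppose the two minima agree. Modulo $\theta_v$, the complex has subcomplex $\mathbb F(F,U-v)$ with quotient $\mathbb F(F+v,U)$. Induction and graded Nakayama give the claim.

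If the constant difference is $+1$, the complex is the cone of an isomorphism. If it is $-1$, the complex is $\mathbb F(F+v,U)$ tensored with the Koszul complex on $\theta_v$. The claim follows in both cases. Finally, $m(\emptyset,V)=0$. ∎

We now use Shamash's construction [Sh]. Put $\mathbb T_i=\bigoplus_{j\ge0}\mathbb F_{i-2j}\otimes_R\bar R$. The differential is $D$, with the component in $\mathbb F_{i+1}$ discarded. This is a complex because $D^2=\sigma$ and discarded terms map to discarded terms.

To check exactness for $i>0$, lift a cycle to $x=x_i+x_{i-2}+\cdots$ over $R$. Then $Dx=\sigma y+D_+x_i$ with $y\in\bigoplus_{j\ge0}\mathbb F_{i-1-2j}$. Applying $D$ gives
$$\sigma(x-Dy)=D_-D_+x_i.$$
So $x-Dy$ is a $D_-$-cycle in $\mathbb F_i$. By Lemma 3 it equals $D_-z$ with $z\in\mathbb F_{i+1}$. The boundary of $y+z$ is then $x$.

Thus $\mathbb T$ is a free resolution of $\mathcal N=H_0(\mathbb T)$. Give $e_W\in\mathbb T_i$ degree $-k$, where $|W|=2k+i$. The differential is homogeneous, and the condition $d(W)\le i$ becomes $\nu(W)\ge k$. Therefore
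$$\operatorname{Tor}_i^{\bar R}(\mathcal N,K)_{-k}=H_{2k+i}\big(2^V\setminus\Delta_{k-1}(V)\big)=H_{2k+i-1}(\Delta_{k-1}(V)).$$
This proves Theorem D. ∎

In a minimal graded resolution, each basis element in homological degree $i\ge1$ has larger internal degree than some basis element in homological degree $i-1$. This gives the following.

**Corollary 4.** *If $h(\Delta_k(V))\ge2k+2$, then for some $l>k$,*
$$h(\Delta_l(V))-2l\ge h(\Delta_k(V))-2k-1.$$

## 4. A simpler subcomplex of $\Delta_k$

We will use a maximum matching to replace $\nu$ by a simpler function $g$. The error will be controlled by smaller graphs. Put
$$\rho_k(U)=\max_{0\le j\le k}(r_j(U)-j),\qquad \tau_k(U)=\max\Big\{\rho_k(U),\ 1+\max_{U'\subsetneq U}\rho_{k-1}(U')\Big\},$$
where an empty maximum is $-\infty$. Both functions are nondecreasing in $k$ and $U$, and $\tau_k\le\rho_k+1$.

The function
$$\mu(W,T)=|T|+\nu(W\setminus T)$$
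is nondecreasing in both arguments. For a convex family $\mathcal C\subseteq[F,U]$, define
$$\Phi_k(\mathcal C,F)=\{(W,T)\in\mathcal C\times2^F:\mu(W,T)\le k\}.$$
Given $w\in F$, the pairs $(W,T)$ for which $(W,T+w)$ belongs to the family span a cone. Factoring out this acyclic subcomplex does not change homology. We call this *cancelling $w$*. It leaves the pairs with $\mu(W,T)\le k<\mu(W,T+w)$.

**Lemma 5.** *Suppose that, within $[F,U]$, membership in $\mathcal C$ depends only on $W\cap N(F)$, and that every member of $\mathcal C$ meets $N(F)$. Then*
$$h(\Phi_k(\mathcal C,F))\le k+|F|-1+\tau_k(U).$$

*Proof.* **Step 1: $F=\{w\}$ and $\mathcal C=[\{w,y\},U]$, where $wy$ is an edge.** Cancelling $w$ leaves
$$\mathcal A=\{W\in\mathcal C:\nu(W)=\nu(W-w)=k\}.$$
This family is upward closed in $\Delta_k(U)$, so it is a quotient complex.

Let $e_w\zeta$ be a cycle of $\mathcal A$ of degree $i>k+\tau_k(U)$. Every $W\in\mathcal A$ has $\nu(W-w-y)<k$. The cycle condition therefore says that $\partial\zeta$ is a chain of $\Delta_{k-1}(U-w)$. Its degree $i-2$ exceeds $r_{k-1}(U-w)$, so $\partial\zeta=\partial\eta$ for a chain $\eta$ of $\Delta_{k-1}(U-w)$. Since $e_y\zeta=0$,
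$$(e_w-e_y)(\zeta-\eta)=e_w\zeta-(e_w-e_y)\eta$$
is a cycle of $\Delta_k(U)$ that projects to $e_w\zeta$. It is a boundary because $i>r_k(U)$. Hence $e_w\zeta$ is a boundary.

**Step 2: $\mathcal C=[F+y,U]$, where $y\in N(F)\cap U$.** Let $v\in F\subseteq Y$. In $\Phi_k([Y,U],F)$, the subcomplex with $v\notin T$ is
$$\Phi_k([Y-v,U],F-v)\big/\Phi_k([Y-v,U-v],F-v).$$
The quotient with $v\in T$ is $\Phi_{k-1}([Y-v,U-v],F-v)$, shifted up by two.

If $y\notin F$, take $Y=F+y$ and induct on $|F|$, retaining a neighbour of $y$ in $F$. Each added vertex raises the bound by at most one, so Step 1 gives the claim. The same induction with $Y=F$, starting from $F=\emptyset$, gives
$$h(\Phi_k([F,U],F))\le k+|F|+\rho_k(U).\tag{3}$$

If $y\in F$, the subcomplex with $y\notin T$ is $\Phi_k([F,U],F-y)$, which we have just bounded. By (3), the quotient has
$$h\le k+|F|+\rho_{k-1}(U-y)\le k+|F|-1+\tau_k(U).$$

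**Step 3: the general case.** Consider an interval $[Y,U']\subseteq[F,U]$ and a vertex $y\in U'\setminus Y$ adjacent to some $w\in F$. If $y\in W$ and $w\notin T$, then $\mu(W-y,T+w)\le\mu(W,T)$. So after cancelling $w$, the differential never deletes $y$. The homology of $\Phi_k([Y,U'],F)$ is therefore the direct sum of the homologies for $[Y,U'-y]$ and $[Y+y,U']$.

Now filter $\Phi_k(\mathcal C,F)$ by $X=W\cap N(F)$. By repeated splitting, the homology of the fibre over $X$ is a summand of that of $\Phi_k([F+y,U],F)$, for any $y\in X$. Step 2 finishes the proof. ∎

A *frame* $(A,M)$ consists of a set $A\subseteq V$ and a matching $M$ such that:

* no edge of $M$ lies inside $A$;
* the set $M_0$ of edges of $M$ avoiding $A$ misses at most one vertex of each component of $G-A$.

By the Tutte–Berge formula [LP], there is a frame in which $M$ covers $A$: take a minimizing set $A$ and a maximum matching $M$.

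Fix a frame. A vertex of $W\cap A$ is *active* in $W$ if it has a neighbour in $W$. A vertex of $W\setminus A$ is *active* if it has a neighbour in $W\setminus A$. Let $W^*$ be the set of active vertices, and put
$$g(W)=|W^*\cap A|+|\{e\in M_0:e\cap W^*\ne\emptyset\}|,\qquad\Gamma_k(U)=\{W\subseteq U:g(W)\le k\}.$$
Both $W^*$ and $g(W)$ are nondecreasing in $W$.

**Proposition 6.** *We have $g\ge\nu$ and $h(\Gamma_k(U))\le k+\rho_k(U)$. If $M$ covers $A$, then also*
$$h(\Delta_k(V))\le\max\Big\{h(\Gamma_k(V)),\ k+\max_{v\in V}\tau_k(V-v)\Big\}.$$

*Proof.* Let $S=A\cup V(M_0)$. Let $E(W)$ consist of the vertices of $W^*\cap S$ that have no $M$-partner in $W$. We first show that
$$g(W)=\mu(W,E(W)).\tag{4}$$
If $W$ contains exactly $t$ edges of $M$, then $g(W)=|E(W)|+t$ and $\nu(W\setminus E(W))\ge t$. For the reverse inequality, delete from $W\setminus E(W)$ the ends in $A$ of these $t$ edges. The remaining vertices of $A$ are isolated. A component of $G-A$ containing $t'$ of the $t$ edges now has at most $2t'+1$ non-isolated vertices left. Hence $\nu(W\setminus E(W))\le t$. This proves (4), and so $g\geq\nu$.

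For disjoint $P,F\subseteq S$, let $\mathcal C_F=\{W\subseteq U:F\subseteq E(W)\}$, a convex family, and put
$$\Theta(P,F)=\{(W,T)\in\mathcal C_F\times2^F:\ \mu(W,T\cup(E(W)\cap P))\le k\}.$$
This is downward closed in $\mathcal C_F\times2^F$. Indeed, deleting $v$ from $W$ can add only the partner $v'$ of $v$ to $E(W)$. In that case $v,v'\in W\setminus E(W)$, and the edge $vv'$ gives $\mu(W-v,T'+v')\le\mu(W,T')$ for every $T'\subseteq E(W)$.

We have
$$\Theta(\emptyset,\emptyset)=\Delta_k(U),\qquad\Theta(S,\emptyset)=\Gamma_k(U),\qquad\Theta(\emptyset,F)=\Phi_k(\mathcal C_F,F).$$
For $w\in S\setminus(P\cup F)$, cancelling $w$ gives a quasi-isomorphism
$$\Theta(P,F+w)\simeq\Theta(P,F)/\Theta(P+w,F).\tag{5}$$

Let $F'$ be the set of partners of vertices of $F$. If $F\neq\emptyset$, then $\mathcal C_F$ is empty or satisfies the hypotheses of Lemma 5 inside $[F,U\setminus F']$. Put $\tau=\max_{F\ne\emptyset}\tau_k(U\setminus F')$. We claim that
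$$h(\Theta(P,F))\le k+|F|-1+\tau\qquad(F\ne\emptyset).$$
For $P=\emptyset$ this is Lemma 5. It follows for all $P$ by induction, since (5) gives
$$h(\Theta(P+w,F))\le\max\{h(\Theta(P,F)),\ h(\Theta(P,F+w))-1\}.$$

By (5), the complex $\Delta_k(U)/\Gamma_k(U)$ has a filtration whose quotients are quasi-isomorphic to complexes $\Theta(P,\{w\})$. Thus
$$h(\Delta_k(U)/\Gamma_k(U))\le k+\tau.$$
Since $\tau\le\rho_k(U)+1$, the long exact sequence gives the bound on $h(\Gamma_k(U))$. If $M$ covers $A$, then $F'\neq\emptyset$ whenever $F\ne\emptyset$, which gives the last assertion. ∎

**Proposition 7.** *For every frame,*
$$h(\Gamma_k(V))-k\le\max\Big\{r_0(V),\ \max_Q\big(|Q|-g(Q)+\rho_{k-g(Q)}(V\setminus N[Q])\big)\Big\}.$$
*Here $Q$ ranges over the subsets of single components of $G-A$ with $Q^*=Q$ and $1\le g(Q)\le k$.*

*Proof.* Let $\mathcal D_j(U)=\{W\in\Gamma_j(U):W^*\cap A=\emptyset\}$.

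**Step 1.** The differential of $\Gamma_i(U)/\Gamma_{i-1}(U)$ preserves both summands of $g$. So $\mathcal D_i(U)/\mathcal D_{i-1}(U)$ is a direct summand of this complex, which has $h\le i+\rho_i(U)$ by Proposition 6. Hence, for every frame,
$$h(\mathcal D_j(U))\le j+\rho_j(U).\tag{6}$$

**Step 2.** Filter $\Gamma_k(V)$ by $P=W^*\cap A$. Let $P_1$ be the set of isolated vertices of $G[P]$. Put $U=V\setminus(A\cap N(P))$ and $j=k-|P|$. The fibre consists of the sets $P\cup W'$ such that $W'\in\mathcal D_j(U\setminus P_1)$ and $P_1\subseteq N(W')$.

On the other hand, filter $\mathcal D_j(U)$ by $W'=W\setminus P_1$. The fibre over $W'$ is a full simplex on $P_1\setminus N(W')$, so it is acyclic unless $P_1\subseteq N(W')$. The acyclic fibres form a subcomplex, and the quotient is the preceding family of sets $W'$. Thus the fibre of $\Gamma_k(V)$ over $P$ has $h=|P|+h(\mathcal D_j(U))$. It suffices to bound $h(\mathcal D_j(U))-j$ for $0\le j\le k$.

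**Step 3.** Let $V_1,V_2,\dots$ be the components of $G-A$. For $W\in\mathcal D_j(U)$, the set $W^*$ is exactly the set of non-isolated vertices of $G[W]$. The subcomplex with $W^*=\emptyset$ is $\Delta_0(U)$, which has $h\le r_0(V)$.

Filter the quotient by the pair $(i,Q)$, where $i$ is least with $Q=W^*\cap V_i\ne\emptyset$. This is a filtration: deleting a vertex either increases $i$, or preserves $i$ and replaces $Q$ by a subset.

The fibre consists of the sets $Q\cup W'$ with $W'\in\mathcal D'_{j-g(Q)}(U\setminus N[Q])$. Here $\mathcal D'$ refers to the frame formed by $A'=A\cup V_1\cup\dots\cup V_i$ and the edges of $M_0$ avoiding $A'$. Apply (6) to this frame. ∎

## 5. Descending by one power

**Theorem 8.** *Let $k\ge1$ and $V\ne\emptyset$. If $\Delta_k(V)$ is not acyclic, there is $U\subseteq V$ with*
$$|U|\le|V|-2\quad\text{and}\quad h(\Delta_k(V))\le h(\Delta_{k-1}(U))+2.$$

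Such a $U$ is automatically nonempty, since $h(\Delta_k(V))\ge2k+1$.

*Proof.* We induct on $|V|$, for all $k$ at once. Call $U$ *small* if $|U|\le|V|-2$.

Suppose $G$ is disconnected. Write $h(\Delta_k(V))=h(\Delta_a(U_1))+h(\Delta_b(U_2))+t$ as in Lemma 1. If $a\ge1$, apply the induction hypothesis to $U_1$ and use Lemma 1 again. The case $b\ge1$ is symmetric. If $a=b=0$, then $k=t=1$ and $h(\Delta_1(V))\le r_0(V)+1$, so (2) applies.

Now let $G$ be connected. For $U\subsetneq V$, induction shows that $r_j(U)-2j$ is nonincreasing in $j$. Together with Corollary 4, this gives $r_{j+1}(U)\ge r_j(U)+1$ whenever $r_j(U)\ge2j+2$. So if $\rho_j(U)>j$ and the maximum defining it is attained at $i<j$, it is also attained at $i+1$. Consequently
$$\rho_j(U)\le\max\{j,\ r_j(U)-j\}\qquad(U\subsetneq V).\tag{7}$$

Put
$$\lambda=\max_{U\text{ small}}r_{k-1}(U)-(k-1).$$
We must show $h(\Delta_k(V))\le k+\lambda+1$. Since $\nu(V)>k$, we have $\lambda\ge k$. By (7), $\rho_{k-1}(U)\le\lambda$ for small $U$. By (2), $r_0(V)\le\lambda+1$. Induction then gives $\rho_k(U)\le\lambda+1$ for all $U\subsetneq V$. Hence $\tau_k(V-v)\le\lambda+1$ for every $v$.

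Choose a frame in which $M$ covers $A$. Take $Q$ as in Proposition 7, and put
$$q=g(Q),\qquad m=|Q|-q-1,\qquad U=V\setminus N[Q].$$
By Propositions 6 and 7, it remains to prove
$$m+\rho_{k-q}(U)\le\lambda.\tag{8}$$
The set $U$ is small and $q\ge1$, so (8) holds if $m\le0$.

Suppose $m\ge1$. Let $f$ be the number of edges of $M_0$ inside $Q$. At most one vertex of $Q$ is missed by $M_0$, so $|Q|\le q+f+1$. Thus $m\le f\le q$ and $|Q|\ge2m+1$. Let $Q_0\subset Q$ be the union of $m$ disjoint edges.

We have $Q\ne V$, since $g(V)\ge\nu(V)>k$. Connectedness gives $N[Q]\supsetneq Q$. Therefore $Q_0\cup U$ is small.

Since $m\le q$, it suffices to show $m+\rho_{k-m}(U)\le\lambda$. This is clear if $\rho_{k-m}(U)\le k-m$. Otherwise (7) provides a nonempty $U'\subseteq U$ with
$$h(\Delta_{k-m}(U'))=\rho_{k-m}(U)+k-m.$$
The complex $\Delta_{m-1}(Q_0)$ is the boundary of a simplex and has $h=2m-1$. Lemma 1 applied to $Q_0\cup U'$ gives
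$$\lambda+k-1\ge(2m-1)+\rho_{k-m}(U)+k-m,$$
as required. ∎

## 6. Proofs of Theorems A and B

**Proof of Theorem A.** For finite $\mathbf b\le\mathbf c$, let $G_{\mathbf b}$ have $b_i$ vertices of type $i$. Two distinct vertices of types $i,j$ are adjacent when $x_ix_j\in I$; this includes $i=j$. Then $I(G_{\mathbf b})^{[k]}$ arises from $(I^k)_{\mathbf b}$ by replacing each $x_i^a$ with the ideal of all squarefree monomials of degree $a$ in the variables of type $i$.

The main theorem of [HMY] says that replacing the powers $x_i^a$ by nested monomial ideals with $a$-linear resolutions, in disjoint sets of variables for different $i$, preserves regularity. Thus
$$\operatorname{reg}(I^k)_{\mathbf b}=\operatorname{reg}I(G_{\mathbf b})^{[k]}.$$

For $\varepsilon\ge0$, define
$$n_k(\varepsilon)=\inf\{j:\beta_{i,j}(J_k)\neq0\text{ for some $i$ with }j-i\ge2k+\varepsilon\}.$$
By the restriction lemma [EHHS, Lemma 1.2], the Betti numbers of $(I^k)_{\mathbf b}$ are those of $J_k$ in multidegrees at most $\mathbf b$. The induced subgraphs of $G_{\mathbf b}$ are the $G_{\mathbf b'}$ with $\mathbf b'\le\mathbf b$. Hence
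$$n_k(\varepsilon)=\inf\{|\mathbf b|:\mathbf b\le\mathbf c,\ h(\Delta_{k-1}(G_{\mathbf b}))\ge2k-1+\varepsilon\}.\tag{9}$$

Theorem 8 gives $n_k(\varepsilon)+2\le n_{k+1}(\varepsilon)$. Corollary 4 gives $n_l(\varepsilon)\le n_k(\varepsilon+1)$ for some $l>k$. Together,
$$n_k(\varepsilon)+2\le n_{k+1}(\varepsilon)\le n_k(\varepsilon+1).\tag{10}$$
With $p_k(\varepsilon)=n_k(\varepsilon)-2k-\varepsilon$, this reads
$$p_k(\varepsilon)\le p_{k+1}(\varepsilon)\le p_k(\varepsilon+1)-1.\tag{11}$$

A nonzero $\beta_{i,j}(J_k)$ with $j-i=2k+\varepsilon'$ and $\varepsilon'\ge\varepsilon$ has $i\ge p_k(\varepsilon')\ge p_k(\varepsilon)$. One that attains $n_k(\varepsilon)$ has $i\le p_k(\varepsilon)$. Therefore
$$\operatorname{reg}_pJ_k\ge2k+\varepsilon\iff p\ge p_k(\varepsilon).\tag{12}$$
Both inequalities of Theorem A follow from (11) and (12), the left one being trivial when $\operatorname{reg}_{p+1}J_k=2k$. ∎

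**Proof of Theorem B.** Corollary 4 gives $\operatorname{reg}I(G)^{[\nu]}=2\nu$, as was known from [BHZ]. Necessity now follows from Theorem A.

For sufficiency we construct graphs with perfect matchings, starting from one edge. Consider a sequence $(a_1,\dots,a_{\nu+1})$ satisfying the conditions. Then $a_\nu\in\{2\nu,2\nu+1\}$.

If $a_\nu=2\nu+1$, realize $(a_1-1,\dots,a_\nu-1)$ and add a disjoint edge. By Lemma 1 and Theorem A, for $j<\nu$ the new value of $r_j$ is $\max\{r_j+1,r_{j-1}+2\}=r_j+1$.

If $a_\nu=2\nu$, realize $(a_1,\dots,a_\nu)$. Then, twice, add a vertex $v$ adjacent to all existing vertices. The faces of $\Delta_j(U+v)$ containing $v$ are the sets $W+v$ with $W\in\Delta_{j-1}(U)$ or $|W|=2j$. For $j<\nu$, the new value of $r_j$ is thus at most $\max\{r_j,r_{j-1}+1,2j+1\}=r_j$, so it is unchanged.

In both cases the new graph has a perfect matching of size $\nu+1$, so its last regularity is $2\nu+2$. ∎

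## 7. Proof of Theorem C

A graph is *gap-free* if no induced subgraph consists of two disjoint edges. We need an upper bound for such graphs. The regularity of their ordinary powers is treated in [D, H]; we give a short direct proof of the form needed here.

**Lemma 9.** *If $G[Q]$ is connected and $|Q|\ge2$, then $\Psi_k=\{T\subseteq Q:\mu(Q,T)\le k\}$ satisfies $h(\Psi_k)\le2k+1-|Q|$.*

*Proof.* Put $p=|Q|-k-1$. If $p<0$, then $\Psi_k$ is a full simplex, so assume $p\ge0$. The least number of edges of $G[Q]$ covering $X\subseteq Q$ is $|X|-\nu(X)$. Hence $\Psi_k$ is Alexander dual to the complex $\Sigma$ of sets covered by at most $p$ edges. It suffices to show that $\Sigma$ has homology only in degree $2p$.

Let $L$ be generated by the monomials $x^{(p,\dots,p)-\mathbf a}$, where $\mathbf a$ ranges over the degree vectors of multisets of $p$ edges of $G[Q]$. Then $\Sigma$ is the upper Koszul complex of $L$ in multidegree $(p,\dots,p)$. So $\dim H_i(\Sigma)=\beta_{i,(p,\dots,p)}(L)$, and it suffices to show that $L$ has linear quotients. The ideal $L$ is a power of a complementary edge ideal, a class studied by Ficarra–Moradi and Hibi–Qureshi–Saeedi Madani. Its linearity is known, but we include the argument.

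Label $Q$ so that every final segment is connected, and order the vectors $\mathbf a$ lexicographically. Suppose $\mathbf a$ and $\mathbf b$ first differ at $i$, with $a_i>b_i$. We need a degree vector $\mathbf a-\mathbf e_i+\mathbf e_j$ with $j>i$. Take a maximal trail from $i$ that alternates between the edge multisets of $\mathbf a$ and $\mathbf b$, starting with that of $\mathbf a$.

If it ends with a $\mathbf b$-edge at $j$, then $b_j>a_j$, so $j>i$. Exchanging edges along the trail gives the required vector.

If it ends with an $\mathbf a$-edge at $l$, then $a_l>b_l$, so $l\ge i$. Exchanging gives $p-1$ edges with degree vector $\mathbf a-\mathbf e_i-\mathbf e_l$. As $|\mathbf a|=|\mathbf b|$, some vertex larger than $i$ differs from $l$. By the labelling, $l$ has a neighbour $j>i$. Add the edge $lj$. ∎

**Lemma 10.** *If $G$ is gap-free, then $h(\Delta_k(V))\le\max\{r_0(V)+k,\ 2k+1\}$.*

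*Proof.* Let $\Omega=\{(W,T)\in2^V\times2^V:\mu(W,T)\le k\}$. Its fibre over $T=\emptyset$ is $\Delta_k(V)$, and its fibres over other $T$ are cones. So $\Omega$ has the homology of $\Delta_k(V)$.

Filter $\Omega$ instead by the set $Q$ of non-isolated vertices of $G[W]$. For $Q=\emptyset$ the fibre is $\Delta_0(V)\times\{T:|T|\le k\}$, which has $h\le r_0(V)+k$.

For $Q\ne\emptyset$, gap-freeness makes $G[Q]$ connected and $V\setminus N[Q]$ independent. The fibre is therefore a cone unless $N[Q]=V$. In that case $W=Q$, and we filter further by $T\setminus Q$. If this set has size $t$, Lemma 9 gives $h\le|Q|+t+h(\Psi_{k-t})\le2k+1$. ∎

**Proof of Theorem C.** By (12), $\operatorname{index}J_k=n_k(1)-2k-1$. The hypothesis gives $n_1(1)>4$, so by (9) every $G_{\mathbf b}$ with $\mathbf b\le\mathbf c$ is gap-free.

Lemma 10 and (9) give $n_1(k)\le n_k(1)$. Iterating (10) gives the reverse inequality. Thus
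$$\operatorname{index}J_k=n_1(k)-2k-1=p_1(k)-k+1,$$
which is the stated formula.

For strict increase it suffices to show $n_1(k+1)\ge n_1(k)+3$. Suppose $n_1(k+1)$ is finite, and take a smallest $G_{\mathbf b}$ with $r_0\ge k+2$. It has a vertex $v$ of degree at least two, since a gap-free graph without one has at most one edge. By (1) and minimality, deleting $N[v]$ leaves a graph with $r_0\ge k+1$. This deletes at least three vertices. ∎

## References

[BHZ] M. Bigdeli, J. Herzog, R. Zaare-Nahandi, *On the index of powers of edge ideals*, Comm. Algebra 46 (2018).

[D] L. A. Dupont García, *A proof of the Nevo–Peeva conjecture: Exact regularity and linear powers of gap-free edge ideals*, arXiv:2611.33501.

[EH] N. Erey, T. Hibi, *Squarefree powers of edge ideals of forests*, arXiv:2105.09744.

[EHHS] N. Erey, J. Herzog, T. Hibi, S. Saeedi Madani, *Matchings and squarefree powers of edge ideals*, arXiv:1909.11420.

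[H] T. H. Hà, *The Nevo–Peeva conjecture on powers of edge ideals*, arXiv:2611.36059.

[HMY] J. Herzog, R. Moghimipor, S. Yassemi, *Generalized mixed product ideals*, arXiv:1403.3513.

[HS] T. Hibi, S. A. Seyed Fakhari, *Bounded powers of edge ideals: regularity and linear quotients*, arXiv:2502.01768.

[LP] L. Lovász, M. D. Plummer, *Matching Theory*, North-Holland, 1986.

[NQT] F. Navarra, A. A. Qureshi, N. Terai, *On the linearity of squarefree powers of edge ideals*, arXiv:2607.00838.

[RF] *Regularity formula for powers of edge ideals*, arXiv:2612.04152.

[Sh] J. Shamash, *The Poincaré series of a local ring*, J. Algebra 12 (1969).
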